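\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of the representation theorem for switching problems
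with controlled randomisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'en\'ezet, Chassagneux and Richou showed that a solution to a suitable
obliquely reflected BSDE gives the value of a \emph{switching problem with
controlled randomisation}, together with an optimal strategy. We give a short
proof of this theorem by conditioning on the whole Brownian path and revealing
the random draws one at a time. In this discrete filtration, the cost of the
candidate strategy is the compensator of a sequence dominated in $L^2$, and
admissibility follows from an elementary energy estimate. One integration by
parts then gives the exact loss of every admissible strategy. The argument needs
one assumption fewer than the original, and shows that the total cost of the
optimal strategy is square integrable.
\end{abstract}

\section{Introduction}

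In this note, we give a short proof of the representation theorem of
B\'en\'ezet, Chassagneux and Richou \cite[Theorem 2.1]{BCR20}. Switching
problems describe a firm, such as the power plant of Hamad\`ene and Jeanblanc
\cite{HJ07}, that can run in several modes and pays for each change of mode. If
$a_s$ is the mode at time $s$, $f^j$ the profit rate in mode $j$ and $A_T$ the
total cost paid up to the horizon $T$, the manager maximises
\begin{align}\label{eq intro}
\E\left[\int_0^T f^{a_s}(s)\ud s-A_T\right].
\end{align}
In the \emph{classical switching problem}, the manager chooses each new mode,
and the value solves a system of reflected Backward Stochastic Differential
Equations (BSDEs), see \cite{HJ07,DHP09,HT10}. In the \emph{switching problem
with controlled randomisation} of \cite{BCR20}, the manager only chooses the law
of the new mode. The representation theorem states that any solution $Y$ to the
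corresponding obliquely reflected BSDE is the value of this problem, and that it
is optimal to switch as soon as the current component of $Y$ meets its obstacle.

The proof in \cite{BCR20}, which is the only one we know of, extends the
verification argument of Hu and Tang \cite{HT10}: one follows $Y$ along a
strategy and compares it with the reward. In \cite{HT10}, a strict triangle
inequality on the costs keeps consecutive optimal switches apart. With random
modes, a bad draw may call for another switch at once, any number of times. The
authors of \cite{BCR20} compensate the jumps of $Y^{a}$ to obtain a martingale
in an enlarged filtration. They bound it in $L^2$ by truncating the strategy and
combining It\^o's formula with two coupled estimates, and then repeat these
estimates for the candidate optimal strategy. Switches at the initial time
require a separate argument, based on an absorbing Markov chain and on the
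geometry of the domain of reflection. A comparison theorem completes their proof.

Our starting point is to index the draws by their rank instead of their date.
Let $\cH_k$ be generated by the \emph{whole} Brownian path and the first $k$
draws. If $\delta_k$ is the change in $Y^a$ caused by the $k$-th switch and
$c_k$ is its cost, then
\begin{align}\label{eq key intro}
\E[\delta_k\,|\,\cH_{k-1}]=c_k-\ell_k,
\end{align}
where $\ell_k\ge0$ vanishes for the candidate strategy. We use this identity
twice. Multiplied by the costs paid so far, it shows that the candidate is
admissible. Multiplied by the usual adjoint process, it gives the difference
between $Y$ and the reward of any admissible strategy. Switches at the initial
time are terms of the same sums as all the others. We thus need no Markov chain,
no study of the domain and no $L^2$ estimate of a jump martingale. Nor do we use
the martingale representation theorems of \cite[Appendix A.2]{BCR20}.

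The ingredients have well-known sources. The decomposition of $Y^a$ comes from
\cite{HT10}, and the linearisation of the driver from El Karoui, Peng and Quenez
\cite{EKPQ97}. The candidate strategy is that of \cite{BCR20}, where the mean
jump in \eqref{eq key intro} is also computed, conditionally on the information
available at the switch. The measurability argument is standard in enlargement
of filtrations \cite{AJ17,BCR20}. The estimate in Lemma \ref{le admissible} is
the discrete energy inequality, see Garsia \cite{G73} and Dellacherie and Meyer
\cite[Chapter VI]{DM82}. Inequalities of this family were applied to BSDEs in
general filtrations in \cite{BPTZ18}, and a martingale approach to admissibility
in the classical problem appears in \cite{M16}. Our contribution is to observe
that, in the filtration $(\cH_k)$, these tools give the whole theorem directly.

Section \ref{se problem} states the theorem and Section \ref{se proof} proves
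it. As in \cite{BCR20}, the theorem takes a solution to the reflected BSDE as
given; the separate existence results of \cite[Section 3]{BCR20} are not
considered here. The Appendix checks that the reward is well defined.

\paragraph{Notations}
We write $\|\cdot\|_2$ for the norm of $L^2=L^2(\mathbb P)$. Given a filtration
$\F$ on a compact time interval, $\mathbb S^2(\F)$ consists of the adapted
c\`adl\`ag processes $X$ with $\sup_s|X_s|\in L^2$, and $\mathbb H^2(\F)$ of the
predictable processes with $\E\int|X_s|^2\ud s<\infty$. The subset
$\mathbb A^2(\F)$ of $\mathbb S^2(\F)$ consists of the continuous processes that
start from $0$ and have nondecreasing components. Dimensions are left implicit,
and $\int_s^r$ means $\int_{(s,r]}$.

\section{Switching problem with controlled randomisation}

We work in the setting of \cite[Section 2]{BCR20}. Fix $T>0$ and a set of modes
$\cI=\{1,\dots,d\}$. A complete probability space carries a $\kappa$-dimensional
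Brownian motion $W$ and, independent of $W$, an i.i.d.\ sequence
$(\fU_n)_{n\ge1}$ of uniform variables on $[0,1]$. The filtration of $W$,
augmented by all null sets, is denoted by $\F^0=(\cF^0_s)_{s\ge0}$.

Controls lie in a compact metric space $\cC$, and
$F:\cC\times\cI\times[0,1]\to\cI$ is measurable. A switch from mode $j$ with
control $u$ costs $\bar c^u_j$ and leads to mode $l$ with probability
$P^u_{j,l}:=\mathbb P(F(u,j,\fU_1)=l)$. Both $\bar c^u_j$ and $P^u_{j,l}$ are
continuous in $u$. Mode $j$ has a terminal reward $\xi^j\in L^2(\cF^0_T)$ and a
driver $f^j:\Omega\times[0,T]\times\R\times\R^\kappa\to\R$.

\begin{Assumption}\label{as data}
\begin{enumerate}[i)]
\item The smallest cost $\hat c:=\min_{j,u}\bar c^u_j$ is positive.
\item Each $f^j$ is $\F^0$-predictable in $(\omega,s)$ and uniformly Lipschitz
in $(y,z)$, with $f^j(\cdot,0,0)\in\mathbb H^2(\F^0)$.
\end{enumerate}
\end{Assumption}

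\subsection{The control problem and its obliquely reflected BSDE}
\label{se problem}

A \emph{strategy} $\phi=(i,(\tau_n)_{n\ge0},(\alpha_n)_{n\ge1})$ starting from
$(t,i)\in[0,T]\times\cI$ consists of random times $t=\tau_0\le\tau_1\le\cdots$
and $\cC$-valued controls. For each $n\ge0$, $\tau_{n+1}$ must be an
$\F^n$-stopping time and $\alpha_{n+1}$ must be
$\cF^n_{\tau_{n+1}}$-measurable, where
\begin{align*}
\cF^{n+1}_s:=\cF^n_s\vee\sigma\big(\fU_{n+1}\ind{\tau_{n+1}\le s}\big),
\qquad \cF^\infty_s:=\bigvee_{n\ge0}\cF^n_s .
\end{align*}
The successive modes are $\zeta_0:=i$ and
$\zeta_n:=F(\alpha_n,\zeta_{n-1},\fU_n)$, so that $\zeta_n$ is
$\cF^n_{\tau_n}$-measurable on $\{\tau_n<\infty\}$. The number of switches and
the cumulative cost are
\begin{align*}
N^\phi_s:=\sum_{k\ge1}\ind{\tau_k\le s},\qquad
A^\phi_s:=\sum_{k\ge1}\bar c^{\alpha_k}_{\zeta_{k-1}}\ind{\tau_k\le s}.
\end{align*}
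The strategy is \emph{admissible}, written $\phi\in\mathscr A^i_t$, if
\begin{align}\label{eq admissible}
A^\phi_T-A^\phi_t\in L^2\quad\text{and}\quad
\E\big[(A^\phi_t)^2\,\big|\,\cF^0_t\big]<\infty\quad\text{a.s.}
\end{align}
In this case $N^\phi_T\le A^\phi_T/\hat c<\infty$, and the current mode is
$a_s:=\zeta_{N^\phi_s}$. The \emph{switched BSDE}
\begin{align}\label{eq switched}
U_s=\xi^{a_T}+\int_s^Tf^{a_r}(r,U_r,V_r)\ud r-\int_s^TV_r\ud W_r
-\int_s^T\!\ud M_r-\int_s^T\!\ud A^\phi_r
\end{align}
then has a unique solution $(U^\phi,V^\phi,M^\phi)$ on $[t,T]$ such that
$U^\phi\in\mathbb S^2(\F^\infty)$, $V^\phi\in\mathbb H^2(\F^\infty)$, and
$M^\phi$ is a square integrable $\F^\infty$-martingale with $M^\phi_t=0$ and
$[M^\phi,W]=0$, see the Appendix. The value of the problem is
\begin{align*}
\mathcal V^i_t:=\esssup_{\phi\in\mathscr A^i_t}
\E\big[U^\phi_t-A^\phi_t\,\big|\,\cF^0_t\big].
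\end{align*}
The criterion reduces to \eqref{eq intro} when $t=0$, $\xi=0$ and $f$ does not
depend on $(y,z)$.

To write the reflected BSDE, we introduce the continuous functions of $y\in\R^d$
\begin{align*}
g^u_j(y):=y_j-\sum_{l\in\cI}P^u_{j,l}\,y_l+\bar c^u_j,\qquad
g_j(y):=\min_{u\in\cC}g^u_j(y).
\end{align*}
The domain of reflection of \cite{BCR20} is the set where all the $g_j$ are
nonnegative.

\begin{Assumption}\label{as exist}
There is a triple
$(Y,Z,K)\in\mathbb S^2(\F^0)\times\mathbb H^2(\F^0)\times\mathbb A^2(\F^0)$ such
that, for $j\in\cI$ and $s\in[0,T]$,
\begin{gather}
Y^j_s=\xi^j+\int_s^Tf^j(r,Y^j_r,Z^j_r)\ud r-\int_s^TZ^j_r\ud W_r
+\int_s^T\!\ud K^j_r,\label{eq rbsde}\\
g_j(Y_s)\ge0,\qquad\int_0^Tg_j(Y_r)\ud K^j_r=0.\label{eq reflection}
\end{gather}
\end{Assumption}

The candidate strategy $\phi^\star$ starting from $(t,i)$ is defined, for
$k\ge0$, by
\begin{align}
\tau^\star_{k+1}&:=\inf\big\{s\in[\tau^\star_k,T]:g_{\zeta^\star_k}(Y_s)=0\big\}
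\wedge(T+1),\label{eq tau star}\\
\alpha^\star_{k+1}&\in\argmin_{u\in\cC}\,
g^u_{\zeta^\star_k}\big(Y_{\tau^\star_{k+1}\wedge T}\big).\label{eq alpha star}
\end{align}
Since $Y$ is continuous, $\tau^\star_{k+1}$ is an $\F^k$-stopping time. In
\eqref{eq alpha star}, we allow any $\cF^k_{\tau^\star_{k+1}}$-measurable
choice. One exists because a continuous function on $\cC\times\R^d$ has a
minimiser in $u$ that is a Borel function of $y$ \cite[Theorem 18.19]{AB06}. In
\cite{BCR20}, $\cC$ is ordered and the least minimiser is chosen.

\begin{Theorem}\label{th main}
Let Assumptions \ref{as data} and \ref{as exist} hold, and let
$(t,i)\in[0,T]\times\cI$.
\begin{enumerate}
\item Every $\phi\in\mathscr A^i_t$ satisfies
$Y^i_t\ge\E[U^\phi_t-A^\phi_t\,|\,\cF^0_t]$.
\item The total cost $A^{\phi^\star}_T$ is in $L^2$, so that
$\phi^\star\in\mathscr A^i_t$, and
$Y^i_t=\E[U^{\phi^\star}_t-A^{\phi^\star}_t\,|\,\cF^0_t]$.
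\end{enumerate}
\end{Theorem}

Thus $Y$ is the continuous version of $\mathcal V$. Its semimartingale
decomposition determines $Z$ and $K$, which gives the uniqueness result of
\cite{BCR20}.

\begin{Corollary}
Under Assumption \ref{as data}, the system
\eqref{eq rbsde}--\eqref{eq reflection} has at most one solution in
$\mathbb S^2(\F^0)\times\mathbb H^2(\F^0)\times\mathbb A^2(\F^0)$.
\end{Corollary}

\begin{Remark}
Theorem \ref{th main} is slightly stronger than \cite[Theorem 2.1]{BCR20}. We do
not assume that $P^u_{j,j}\neq1$. Moreover, the cost paid by $\phi^\star$ at the
initial time is square integrable, whereas \cite{BCR20} obtains only the
conditional bound in \eqref{eq admissible}.
\end{Remark}

\subsection{Proof of the representation theorem}\label{se proof}

We fix $(t,i)$ and drop the superscript $\phi$.

\subsubsection{Preliminary identities}

Consider any strategy, admissible or not. For $k\ge1$, we set on
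$\{\tau_k\le T\}$
\begin{align*}
c_k:=\bar c^{\alpha_k}_{\zeta_{k-1}},\qquad
\delta_k:=Y^{\zeta_k}_{\tau_k}-Y^{\zeta_{k-1}}_{\tau_k},\qquad
\ell_k:=g^{\alpha_k}_{\zeta_{k-1}}(Y_{\tau_k})\ge0,
\end{align*}
and $c_k=\delta_k=\ell_k=0$ on $\{\tau_k>T\}$. We also set
\begin{align*}
\cG^n_s:=\cF^0_s\vee\sigma(\fU_1,\dots,\fU_n),\qquad \cH_n:=\cG^n_\infty .
\end{align*}
By induction, $\cF^n_s\subset\cG^n_s$. In particular, $W$ is an
$\F^\infty$-Brownian motion.

\begin{Lemma}\label{le draws}
Let $k\ge1$.
\begin{enumerate}[i)]
\item The variables $c_k$ and $\ell_k$ are $\cH_{k-1}$-measurable, and
$\E[\delta_k\,|\,\cH_{k-1}]=c_k-\ell_k$.
\item If $(H_s)_{t\le s\le T}$ is left-continuous and $\F^\infty$-adapted, and
$H_t$ is $\cF^0_t$-measurable, then $H_{\tau_k}\ind{\tau_k\le T}$ is
$\cH_{k-1}$-measurable.
\end{enumerate}
\end{Lemma}

\begin{proof}
i) The variables $\tau_k,\alpha_k,\zeta_{k-1}$ and the path of $Y$ are
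$\cH_{k-1}$-measurable, while $\fU_k$ is independent of $\cH_{k-1}$. Hence, on
$\{\tau_k\le T\}$,
\begin{align*}
\E[\delta_k\,|\,\cH_{k-1}]
=\sum_{l\in\cI}P^{\alpha_k}_{\zeta_{k-1},l}Y^l_{\tau_k}-Y^{\zeta_{k-1}}_{\tau_k}
=c_k-\ell_k .
\end{align*}
ii) The $\sigma$-algebra $\cF^\infty_s$ is generated by $\cF^{k-1}_s$ and the
variables $\fU_n\ind{\tau_n\le s}$, $n\ge k$. These variables vanish on the
event $\{s<\tau_k\}\in\cF^{k-1}_s$. Therefore
\begin{align}\label{eq trace}
X\ind{s<\tau_k}\text{ is $\cF^{k-1}_s$-measurable whenever $X$ is
$\cF^\infty_s$-measurable.}
\end{align}
For any subdivision $(s_p)$ of $[t,T]$, the variable
$H_t\ind{\tau_k=t}+\sum_pH_{s_p}\ind{s_p<\tau_k\le s_{p+1}}$ is thus
$\cH_{k-1}$-measurable. It tends to $H_{\tau_k}\ind{\tau_k\le T}$ as the mesh
tends to $0$.
\end{proof}

We now follow $Y$ along the strategy. The processes
$h^j:=\sum_{k\ge0}\ind{\zeta_k=j}1_{(\tau_k,\tau_{k+1}]}$ are
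$\F^\infty$-predictable and take values in $\{0,1\}$. Set
\begin{align*}
I_s:=\sum_{j\in\cI}\int_t^sh^j_r\ud Y^j_r,\qquad
\cK_s:=\sum_{j\in\cI}\int_t^sh^j_r\ud K^j_r,\qquad
J_n:=\sum_{k=1}^n\delta_k .
\end{align*}
Adding the increments between switches to those at switches gives
\begin{align}\label{eq telescope}
Y^{\zeta_n}_s=Y^i_t+I_s+J_n\qquad\text{for }\tau_n\le s\le\tau_{n+1}\wedge T.
\end{align}
Taking $s=\tau_n$ if $\tau_n\le T$, and using $J_n=J_{n-1}$ otherwise, we get
\begin{align}\label{eq dominated}
\sup_{n\ge0}|J_n|\le R:=2\sup_{t\le s\le T}|Y_s|+\sup_{t\le s\le T}|I_s|.
\end{align}
Moreover $R\in L^2$. Indeed, by \eqref{eq rbsde}, the finite variation part of
$I$ is bounded by $\sum_j\big(\int_0^T|f^j(r,Y^j_r,Z^j_r)|\ud r+K^j_T\big)\in
L^2$, and Doob's inequality applies to its martingale part
$\sum_j\int h^jZ^j\ud W$.

\subsubsection{Admissibility of the candidate strategy}

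\begin{Lemma}\label{le admissible}
For the strategy $\phi^\star$, we have $\ell_k=0$ for all $k\ge1$, $\cK=0$, and
$\|A_T\|_2\le4\|R\|_2$.
\end{Lemma}

\begin{proof}
On $\{\tau^\star_k\le T\}$, \eqref{eq tau star}--\eqref{eq alpha star} and
continuity give $\ell_k=g_{\zeta^\star_{k-1}}(Y_{\tau^\star_k})=0$. On
$(\tau^\star_k,\tau^\star_{k+1})\cap[t,T]$ we have $g_{\zeta^\star_k}(Y)>0$, so
$\cK=0$ by \eqref{eq reflection} and the continuity of $K$.

Let $S_n:=c_1+\dots+c_n$, which is bounded for each $n$. For $k\le l$, Lemma
\ref{le draws} i) gives $\E[c_kc_l]=\E[c_k\delta_l]$. Since the costs are
nonnegative, \eqref{eq dominated} yields
\begin{align*}
\E[S_n^2]\le2\sum_{1\le k\le l\le n}\E[c_kc_l]
=2\sum_{k=1}^n\E\big[c_k(J_n-J_{k-1})\big]\le4\,\E[S_nR].
\end{align*}
By the Cauchy--Schwarz inequality, $\|S_n\|_2\le4\|R\|_2$. We conclude by
monotone convergence, as $S_n\uparrow A_T$.
\end{proof}

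\subsubsection{Proof of Theorem \ref{th main}}

We show that, for each $\phi\in\mathscr A^i_t$, there is a positive process
$\Gamma$ such that
\begin{align}\label{eq loss}
Y^i_t-\E[U_t-A_t\,|\,\cF^0_t]
=\E\bigg[\int_t^T\Gamma_r\ud\cK_r
+\sum_{k=1}^{N_T}\Gamma_{\tau_k}\ell_k\,\bigg|\,\cF^0_t\bigg].
\end{align}
This proves the theorem: the right-hand side is nonnegative, and by Lemma
\ref{le admissible} the strategy $\phi^\star$ is admissible and makes it vanish.

\medskip\noindent
1. We first linearise. Set $G:=Y^i_t-(U_t-A_t)$, $D_s:=Y^{a_s}_s-U_s$ and
$\Theta_s:=Z^{a_s}_s-V_s$. Then $D\in\mathbb S^2(\F^\infty)$ and $D_T=0$. With
the convention $0/0=0$, the progressively measurable process
\begin{align*}
(\beta_s,\gamma_s):=
\frac{f^{a_s}(s,Y^{a_s}_s,Z^{a_s}_s)-f^{a_s}(s,U_s,V_s)}{D_s^2+|\Theta_s|^2}
\,(D_s,\Theta_s)
\end{align*}
is bounded, because $f$ is Lipschitz. We subtract the forward form of
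\eqref{eq switched} from \eqref{eq telescope}, taken with $n=N_s$, and obtain
\begin{align*}
D_s=G-\int_t^s(\beta_rD_r+\gamma_r\cdot\Theta_r)\ud r+\int_t^s\Theta_r\ud W_r
-M_s-\cK_s+\sum_{k=1}^{N_s}(\delta_k-c_k).
\end{align*}
Let $\Gamma$ solve $\mathrm d\Gamma_s=\Gamma_s(\beta_s\ud s+\gamma_s\ud W_s)$
with $\Gamma_t=1$. It is positive and continuous, and it belongs to
$\mathbb S^2(\F^\infty)$. Since $[M,W]=0$, we have
$\mathrm d[\Gamma,D]_s=\Gamma_s\gamma_s\cdot\Theta_s\ud s$, and integration by
parts gives
\begin{align}\label{eq parts}
\Gamma_sD_s=G+L_s-\int_t^s\Gamma_r\ud\cK_r
+\sum_{k=1}^{N_s}\Gamma_{\tau_k}(\delta_k-c_k),
\end{align}
where
$L_s:=\int_t^s\Gamma_r(\Theta_r+D_r\gamma_r)\ud W_r-\int_t^s\Gamma_r\ud M_r$.
The switches at time $t$ are included in the sum, with weight $\Gamma_t=1$.

\medskip\noindent
2. We now take expectations. Fix $B\in\cF^0_t$ with $1_BA_T\in L^2$, so that
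$1_BN_T\in L^2$. For $m\ge1$, let
$\rho_m:=\inf\{s\in[t,T]:\Gamma_s\ge m\}\wedge T$. Stopped at $\rho_m$, the
process $L$ is a square integrable martingale, hence $\E[1_BL_{\rho_m}]=0$.

Apply Lemma \ref{le draws} ii) to $H_s=1_B\Gamma_s\ind{s\le\rho_m}$. It shows
that the weight $w_k:=1_B\Gamma_{\tau_k}\ind{\tau_k\le\rho_m}\in[0,m]$ is
$\cH_{k-1}$-measurable. By Lemma \ref{le draws} i),
\begin{align*}
\E[w_k(\delta_k-c_k)]=-\E[w_k\ell_k].
\end{align*}
We may sum over $k$ inside the expectations, since $w_k\ell_k\ge0$ and
\begin{align*}
\sum_{k\ge1}w_k|\delta_k-c_k|
\le m\,1_BN_T\Big(2\sup_{t\le s\le T}|Y_s|+\max_{j,u}|\bar c^u_j|\Big)\in L^1 .
\end{align*}
Thus \eqref{eq parts} at time $\rho_m$ gives
\begin{align*}
\E[1_BG]=\E[1_B\Gamma_{\rho_m}D_{\rho_m}]
+\E\bigg[1_B\bigg(\int_t^{\rho_m}\Gamma_r\ud\cK_r
+\sum_{k=1}^{N_{\rho_m}}\Gamma_{\tau_k}\ell_k\bigg)\bigg].
\end{align*}
Almost surely, $\rho_m=T$ for $m$ large enough. The first term on the right
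tends to $0$ by dominated convergence, as $D_T=0$ and
$\sup_s\Gamma_s|D_s|\in L^1$. Monotone convergence applies to the second term.
Hence the two sides of \eqref{eq loss} have the same integral over $B$.

By \eqref{eq admissible}, we may take for $B$ any $\cF^0_t$-measurable subset of
$\{\E[A_t^2\,|\,\cF^0_t]\le p\}$, for any $p\ge1$, and these events increase to
a set of full probability. This proves \eqref{eq loss}. \hfill$\Box$

\begin{Remark}
Since $\Gamma>0$, formula \eqref{eq loss} also describes all optimal strategies:
$\phi\in\mathscr A^i_t$ is optimal if and only if $\cK_T=0$ and $\ell_k=0$ for
all $k\ge1$, almost surely.
\end{Remark}

\appendix
\section{Appendix: well-posedness of the switched BSDE}

The definition of the reward presupposes that \eqref{eq switched} has a unique
solution. We deduce this from two standard results.
\begin{enumerate}[i)]
\item The augmented filtration of a strong Markov process is right-continuous
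\cite[Chapter 2, Proposition 7.7]{KS91}. Applied to the process
$(W_s,\fU_1,\dots,\fU_n)_{s\ge0}$, this gives $\cG^n_{s+}=\cG^n_s$.
\item Let $W$ be a Brownian motion in a complete right-continuous filtration
$(\cF_s)_{t\le s\le T}$. Let $\eta\in L^2(\cF_T)$, and let $\psi$ be a
progressively measurable driver, uniformly Lipschitz in $(y,z)$, with
$\E\int_t^T|\psi(r,0,0)|^2\ud r<\infty$. Then
\begin{align*}
\bar U_s=\eta+\int_s^T\psi(r,\bar U_r,V_r)\ud r-\int_s^TV_r\ud W_r
-\int_s^T\!\ud M_r
\end{align*}
has a unique solution such that $\bar U\in\mathbb S^2$, $V\in\mathbb H^2$, and
$M$ is a square integrable martingale with $M_t=0$ and $[M,W]=0$
\cite[Theorem 5.1]{EKPQ97}; see also \cite{BPTZ18}.
\end{enumerate}

Let $\phi\in\mathscr A^i_t$. The substitution $\bar U=U-(A-A_t)$ turns
\eqref{eq switched} into the equation in ii), with
\begin{align*}
\eta=\xi^{a_T}-(A_T-A_t),\qquad\psi(r,y,z)=f^{a_r}(r,y+A_r-A_t,z).
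\end{align*}
These data have the required integrability by \eqref{eq admissible}. It remains
to check that $\F^\infty$ is right-continuous at each $s\in[t,T)$.

Let $B\in\cF^\infty_{s+}$ and $n\ge0$. By \eqref{eq trace}, we have
$B\cap\{r<\tau_{n+1}\}\in\cG^n_r$ for every $r>s$. Letting $r\downarrow s$ and
using i), we get $B\cap\{s<\tau_{n+1}\}\in\cG^n_s$. On the event
$\{\tau_n\le s\}\in\cF^\infty_s$, each $\fU_k$ with $k\le n$ equals the
$\cF^\infty_s$-measurable variable $\fU_k\ind{\tau_k\le s}$. Therefore
$B\cap\{\tau_n\le s<\tau_{n+1}\}\in\cF^\infty_s$. Since $N_T<\infty$ almost
surely, the union of these events over $n$ is $B$ up to a null set. Hence
$B\in\cF^\infty_s$. \hfill$\Box$

\end{document}
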